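# Order by disorder in the Ising antiferromagnet on the face-centred cubic lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nearest-neighbour Ising antiferromagnet on the face-centred cubic lattice has infinitely many periodic ground states. Formal expansions predict that thermal fluctuations select six of them in a weak field and four in an intermediate field, giving the structures of the alloys CuAu and Cu₃Au. We prove this prediction and show that the selected phases are the only extremal periodic Gibbs measures. The result holds for every field below saturation whose distance from the critical fields exceeds a fixed multiple of the temperature. It extends to the hard-core gas on the same lattice. The proof removes stacking faults by a repair map and uses no cluster expansion.

## 1. Introduction

In 1938, Shockley [18] studied the ordering of copper–gold alloys through a model in which two kinds of atoms occupy the face-centred cubic lattice and nearest neighbours prefer to be different. The lattice is made of tetrahedra, so these preferences cannot all be met. In its magnetic formulation, the model became one of the basic examples of frustration.

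Let $\mathbb F:=\{x\in\mathbb Z^3: x_1+x_2+x_3\text{ is even}\}$. Its elements are called *sites*, and two sites are *neighbours* if their Euclidean distance is $\sqrt2$. We study the Gibbs measures on $\{-1,1\}^{\mathbb F}$, at inverse temperature $\beta$, of the Hamiltonian
$$H(\sigma):=\sum_{\{x,y\}\text{ neighbours}}\sigma_x\sigma_y-h\sum_x\sigma_x .$$
By symmetry we take $h\ge0$.

Each unit cube $t$ of $\mathbb Z^3$ contains four sites, any two of which are neighbours. Let $S_t$ be the sum of their spins. A pair of neighbours lies in two cubes and a site lies in eight. Hence, up to a constant,
$$H(\sigma)=\sum_t\Big(\tfrac14S_t^2-\tfrac h8S_t\Big).\tag{1}$$
The sites of a coordinate plane $\{x_i=k\}$ form a square lattice, which has two checkerboard configurations. Formula (1) separates three regimes.

- For $h<4$, the energy is minimal when $S_t=0$ for all $t$. Any stack of parallel checkerboard planes has this property, and each plane can be reversed independently [6].
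- For $4<h<12$, the energy is minimal when $S_t=2$ for all $t$. One may alternate planes of plus spins with checkerboard planes, and again each checkerboard can be reversed independently.
- For $h>12$, the energy is minimal only when all spins are plus.

In the first two regimes, a *crystal* is a ground state invariant under the translations in $2\mathbb Z^3$. A crystal is determined by its four spins in one cube. There are six crystals for $h<4$ (the CuAu structure) and four for $4<h<12$ (the Cu₃Au structure). Two crystals can meet along a plane at no cost in energy, so the Peierls condition of Pirogov–Sinai theory fails.

Slawny [19] and Mackenzie and Young [16] found from formal low-temperature series that the crystals have lower free energy than the other ground states. Such a selection is called *order by disorder* [21]. Simulations show the predicted phases [2, 20].

**Question 1.1.** Does each crystal give rise to a Gibbs measure at low temperature? Are these the only periodic phases?

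The closest rigorous work is that of Bricmont and Slawny [5], who justify the formal selection rule for a class of models with infinitely many ground states. To the best of our knowledge, their treatment of the present model requires an additional stabilizing interaction, and the question has remained open for the nearest-neighbour Hamiltonian. We answer both parts affirmatively.

### 1.1. Results

A measure is *periodic* if it is invariant under $n\mathbb Z^3$ for some even $n\ge 2$, and *stationary* if it is invariant under $2\mathbb Z^3$. Put
$$\Delta:=\min\{|h-4|,\,|h-12|\}.$$

**Theorem 1.2.** There are absolute constants $C,c>0$ with the following property. Let $0\le h<12$ and $\beta\Delta\ge C$. Then to each crystal $g$ there corresponds a stationary, extremal Gibbs measure $\mu_g$, such that:

(a) $\mu_g(\sigma_x\ne g_x)\le e^{-c\beta\Delta}$ for every site $x$.

(b) If $\varphi,\varphi'$ are bounded by $1$ in absolute value and depend on the spins in $A,A'$ respectively, with $A$ finite, then
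$$|\operatorname{Cov}_{\mu_g}(\varphi,\varphi')|\le2|A|\,e^{-c\beta\Delta\operatorname{dist}(A,A')}.$$

(c) Every periodic Gibbs measure is a convex combination of the measures $\mu_g$.

Thus there are exactly six extremal periodic Gibbs measures when $h<4$, and exactly four when $4<h<12$. The constants do not depend on $h$, so the field may approach $4$ or $12$ as the temperature tends to zero.

This uniformity lets us treat the *hard-core gas* on $\mathbb F$. Its configurations are sets of sites containing no two neighbours, with a weight $\lambda$ per particle. Whole planes of a densest packing can slide, which puts the model outside the crystallization criteria of [13, 14]. We identify particles with minus spins, and the crystals are then the four cosets of $2\mathbb Z^3$ in $\mathbb F$.

**Theorem 1.3.** For all sufficiently large $\lambda$, the conclusions of Theorem 1.2 hold for the hard-core gas on $\mathbb F$, with $\log\lambda$ in place of $\beta\Delta$.

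### 1.2. Overview of the proof

Our construction resembles, and is named after, the *repair map* of Duminil-Copin, Peled, Samotij and Spinka [7] for the loop $O(n)$ model. They cut a configuration into pieces resembling different ground states, move each piece into a single phase by a lattice symmetry, and compare the result with the original. A piece keeps its own fluctuations when it is moved, so its free energy never has to be computed.

Our map removes stacking faults, and differs from theirs in two ways. First, the pieces are slabs between consecutive planes, and we move them by reflections. Second, a fault costs no energy, so the comparison is made in terms of entropy. Our repair map therefore acts on measures. It takes the law of one slab and fills space with conditionally independent mirror images of it. The variational principle shows that repairing a Gibbs measure gives a Gibbs measure.

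Suppose that a plane is a fault. Repairing from the slab above it gives one crystalline phase, and repairing from the slab below gives another. Neither operation changes the law of the plane itself. We then exhibit an event in that plane whose probabilities in the two phases differ. So faults do not occur, and the theorems follow by percolation arguments.

The description of equilibrium states by a variational problem for two adjacent planes goes back to Fannes and Verbeure [8], Kuik [15], and Goldstein, Kuik and Schlijper [11]. Kuik uses it for models with an invertible transfer matrix. Invertibility fails here, because a checkerboard plane exerts no field on the next plane. The steps specific to our argument are the conditioning on a fault (Section 2.5) and the local comparison that replaces invertibility (Section 3.2).

### 1.3. Notation

Distances are measured in the supremum norm. We identify the cube $t+\{0,1\}^3$ with $t\in\mathbb Z^3$. Paths and connected sets of cubes refer to adjacency at distance one, unless stated otherwise. A given cube lies in at most $(25e)^k$ connected sets of size $k$ [4, Chapter 45].

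Let $s=0$ if $h<4$ and $s=2$ if $4<h<12$. Define
$$\theta:=\frac h4-s\in(-1,1),\qquad\delta:=1-|\theta|=\frac\Delta4,\qquad\varepsilon:=e^{-\beta\delta},\qquad\eta:=300\,\varepsilon^{1/100}.$$
Write $S_t=s+2q_t$. By (1), the energy is $\sum_t\kappa(q_t)$ up to a constant, where the *cost* $\kappa$ satisfies
$$\kappa(q):=q^2-\theta q\ge\delta|q|,\qquad q\in\mathbb Z.\tag{2}$$
A cube is a *defect* if $q_t\ne0$. Throughout, $\varepsilon$ is smaller than a suitable absolute constant; in particular $\eta\le1/10$. Constants in $O(\cdot)$ are absolute.

We write $X_k$ for the configuration on the horizontal plane $\{x_3=k\}$, indexed by its first two coordinates, and we call this plane *plane $k$*.

### 1.4. Organization of the article

Section 2 defines faults and the repair map and proves the main lemma. Section 3 deduces the theorems, and Section 4 lists some open questions. A chessboard estimate and an energy computation are placed in the appendices.

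## 2. Defects, faults and the repair map

### 2.1. Definitions and first properties

We begin with the fact that defects are rare, even under certain conditionings. It is proved in Appendix A.

**Lemma 2.1.** Let $\nu$ be a stationary Gibbs measure. Let $B$ be an event of positive probability that is invariant under some non-zero translation in $2\mathbb Z^3$. For every finite set $A$ of cubes,
$$\nu(\text{every cube of }A\text{ is a defect}\mid B)\le(12\varepsilon)^{|A|}.$$

A finite connected set $K$ of cubes is *$\ell$-heavy* if it contains at least $|K|/\ell$ defects. Summing over $K$ and over its set of defects gives, for every cube $t$ and integer $r\ge1$,
$$\nu\big(t\text{ lies in a 100-heavy set of size}\ge r\mid B\big)\le\sum_{k\ge r}(50e)^k(24\varepsilon)^{k/100}\le\eta^r.\tag{3}$$
We wrote $24\varepsilon$ so that (3) also applies to the union of the defect sets of two independent samples.

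Fix a plane $P=\{x_i=k\}$. A point of $P\cap\mathbb Z^3$ is *odd* if it is not a site. Each unit face in $P$ has two odd vertices. Joining them, for every face, turns the odd points of $P$ into a square lattice. An edge of this lattice is *open* if neither of the two cubes containing its face is a defect.

For an odd point $u\in P$, set
$$D_i(u):=\sigma_{u+e_i}-\sigma_{u-e_i}.$$
If $u,u'$ are the odd vertices of a face, then the spin sums of the two cubes containing that face differ by $D_i(u)+D_i(u')$. Therefore
$$D_i(u)=-D_i(u')\quad\text{whenever the edge }uu'\text{ is open}.\tag{4}$$

If the open cluster of $u$ is finite, then $u$ is surrounded by a dual circuit of $n\ge4$ closed edges. Choose a defect at each of the corresponding faces. This gives a connected set of $n$ defects, within distance $n/2+1$ of any cube having $u$ as a vertex. Hence:
$$\text{if the open cluster of }u\text{ is finite, every cube with vertex }u\text{ lies in a 2-heavy set.}\tag{5}$$

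By (3), almost surely there is no infinite dual path of closed edges, and each point is surrounded by finitely many closed dual circuits. So $P$ has a unique infinite open cluster. By (4), the restriction of $D_i$ to this cluster extends to a unique function $\overline D_i$ on the odd points of $P$ that changes sign along every edge. The random variable $\overline D_i(u)\in\{0,\pm2\}$ is invariant under the translations in $2\mathbb Z^3$ parallel to $P$.

**Definition 2.2.** The plane $P$ is a *fault* if $\overline D_i\ne0$ on $P$. A stationary Gibbs measure is *faultless* if almost surely no coordinate plane is a fault.

Let $\Gamma$ be the group generated by one or two of the vectors $2e_1,2e_2,2e_3$. Denote by $m_\Gamma(x)$ the spatial average of $\sigma$ over $x+\Gamma$. By the ergodic theorem, it exists almost surely and equals the conditional expectation of $\sigma_x$ given the $\Gamma$-invariant events.

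**Lemma 2.3.** Under any stationary Gibbs measure, the following hold almost surely.

(a) Let $u$ be an odd point of $P=\{x_i=k\}$ and let $\Gamma$ be parallel to $P$. Then $P$ is a fault if and only if $|m_\Gamma(u+e_i)-m_\Gamma(u-e_i)|>3/2$.

(b) All faults are parallel.

*Proof.* By (3) and (5), the conditional probability that $D_i(u)\ne\overline D_i(u)$, given the $\Gamma$-invariant events, is almost surely at most $\eta$. Since $\overline D_i(u)$ is $\Gamma$-invariant,
$$|m_\Gamma(u+e_i)-m_\Gamma(u-e_i)-\overline D_i(u)|\le4\eta<\tfrac12.$$
This proves (a).

For (b), it suffices by symmetry to consider the event $B$ that $\{x_1=j\}$ and $\{x_3=k\}$ are both faults. It is invariant under translation by $2e_2$. Suppose that it has positive probability, and choose a site $y$ with $y_1=j-1$ and $y_3=k-1$.

Given $B$, with probability at least $1-3\eta>0$ we have $D_3=\overline D_3$ at both $y+e_3$ and $y+2e_1+e_3$, and $D_1=\overline D_1$ at $y+e_1$. The first two equalities give
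$$\sigma_y=\sigma_{y+2e_1}=-\tfrac12\overline D_3(y+e_3).$$
The third gives $\sigma_y\ne\sigma_{y+2e_1}$, a contradiction. ∎

### 2.2. Statement of the main lemma

From now on, $\Gamma$ is generated by $2e_1$ and $2e_2$. Let $\gamma(x):=1$ if $m_\Gamma(x)\ge0$, and $\gamma(x):=-1$ otherwise.

**Lemma 2.4 (Main lemma).** Suppose that some stationary Gibbs measure is not faultless. Then there exist faultless stationary Gibbs measures $\nu^+$ and $\nu^-$ such that:

(a) $X_0$ has the same law under $\nu^+$ and $\nu^-$.

(b) Under $\nu^\pm$, the field $\gamma$ almost surely equals a deterministic configuration $g^\pm$.

(c) $g^+=g^-$ on the even horizontal planes, and $g^+=-g^-$ on the odd ones.

### 2.3. Definition of the repair map

A *slab law* is a $\Gamma$-invariant law $\pi$ of a pair $(U,V)$, where $U$ is a configuration on an even plane and $V$ is a configuration on an odd plane.

Its *repair* $R\pi$ is the law of the two-sided Markov chain $(X_k)_{k\in\mathbb Z}$ in which all the pairs $(X_{2k},X_{2k+1})$ and $(X_{2k},X_{2k-1})$ have law $\pi$. The transitions alternate between the conditional law of $V$ given $U$ and that of $U$ given $V$.

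The law of a Markov chain is determined by the laws of its consecutive pairs. It follows that $R\pi$ is stationary.

### 2.4. Comparing a measure with its repair

For a $\Gamma$-invariant planar field $U$ with finitely many values, let $\operatorname{ent}(U)$ be its entropy per unit area. It is an affine function of the law of $U$. For jointly invariant fields we use the standard identity
$$\operatorname{ent}(U,V)-\operatorname{ent}(V)=\lim_Q\frac{\mathsf H(U_Q\mid V)}{|Q|}.\tag{6}$$
Here $Q$ runs through growing squares, $\mathsf H$ is Shannon entropy, and the conditioning is on the whole field $V$.

To verify (6), note that its left side is $\lim\mathsf H(U_Q\mid V_Q)/|Q|$, which is at least its right side. Conversely, tile $Q$ by squares of a fixed even side, and condition each tile only on the part of $V$ within distance $r$ of it. Then let $Q$, $r$ and the side of the tiles tend to infinity, in that order.

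For a stationary measure $\nu$, let $e(\nu)$ be the mean cost per cube and set
$$f(\nu):=\lim_{n\to\infty}\tfrac1n\operatorname{ent}(X_1,\dots,X_n)-\beta e(\nu).$$
The limit is the entropy per unit volume. The variational principle [10, Theorem 15.39], applied after grouping the four sites of each cell of $2\mathbb Z^3$, says that a stationary measure is Gibbs if and only if it maximizes $f$ among stationary measures.

**Proposition 2.5.** Let $\nu$ be a stationary Gibbs measure and let $B$ be a $\Gamma$-invariant event of positive probability. Let $\pi_B^\pm$ be the law of $(X_0,X_{\pm1})$ under $\nu(\cdot\mid B)$. Then $R\pi_B^+$ and $R\pi_B^-$ are Gibbs measures.

*Proof.* For a slab law $\pi$, let $e(\pi)$ be the mean cost of a cube between its two planes, and define
$$F(\pi):=\operatorname{ent}(U,V)-\tfrac12\operatorname{ent}(U)-\tfrac12\operatorname{ent}(V)-\beta e(\pi).$$
This functional is affine. By (6), every stationary measure satisfies
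$$\operatorname{ent}(X_1,\dots,X_{k+1})-\operatorname{ent}(X_1,\dots,X_k)\le\operatorname{ent}(X_k,X_{k+1})-\operatorname{ent}(X_k),\tag{7}$$
with equality if the planes form a Markov chain.

Summing the equality case over $k$ gives $f(R\pi)=F(\pi)$. In particular, $F(\pi)\le\max f$ for every slab law. Summing the inequality for $\nu$ gives
$$\max f=f(\nu)\le\tfrac12F(\pi^+)+\tfrac12F(\pi^-),$$
where $\pi^\pm$ is the law of $(X_0,X_{\pm1})$ under $\nu$. Hence $F(\pi^\pm)=\max f$.

If $\nu(B)<1$, then $\pi^\pm$ is a convex combination, with positive weights, of the slab laws $\pi_B^\pm$ and $\pi_{B^c}^\pm$. Since $F$ is affine and bounded above by $\max f$, we get $F(\pi_B^\pm)=\max f$. The same is immediate if $\nu(B)=1$. So $R\pi_B^\pm$ maximizes $f$. ∎

### 2.5. Proof of the main lemma

After applying a symmetry of $\mathbb F$, we have a stationary Gibbs measure $\nu$ under which plane $0$ is a fault with positive probability. The restriction of $\gamma$ to planes $-1,0,1$ is $\Gamma$-periodic, so it has finitely many possible values.

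Let $B$ be the event that plane $0$ is a fault and that this restriction has a specified value, chosen so that $\nu(B)>0$. This event is $\Gamma$-invariant. Put $\nu^\pm:=R\pi_B^\pm$. By Proposition 2.5, these are stationary Gibbs measures.

Under $\nu^\pm$, every even plane is distributed as $X_0$ under $\nu(\cdot\mid B)$, and every odd plane as $X_{\pm1}$. This proves (a), (b) and the first half of (c). On $B$, Lemma 2.3(a) gives $\gamma(u+e_3)=-\gamma(u-e_3)$ for every odd point $u$ of plane $0$. This proves the second half of (c).

It remains to show that $\nu^\pm$ is faultless. Under $\nu^\pm$ we have $\gamma(u+e_3)=\gamma(u-e_3)$ for all odd points $u$. The corresponding averages therefore differ by at most $1$, and Lemma 2.3(a) excludes horizontal faults.

Now consider a vertical plane. By Lemma 2.3(a), averages along two parallel lines in plane $0$ decide whether it is a fault. The criterion depends only on $X_0$ and is the same for all stationary Gibbs measures. By Lemma 2.3(b), it almost surely fails under $\nu(\cdot\mid B)$. It therefore fails almost surely under $\nu^\pm$. ∎

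## 3. Proofs of main theorems

### 3.1. Faultless measures

We first show that heavy sets can be joined.

**Lemma 3.1.** Suppose that the cubes $t,t'$ are joined by a path, each cube of which lies in an $\ell$-heavy set. Then some $5\ell$-heavy set contains both $t$ and $t'$.

*Proof.* Cover the path by finitely many $\ell$-heavy sets. As in the Vitali covering lemma, examine them in order of decreasing size and keep each one that is disjoint from those already kept. Call the kept sets $K_j$, and choose $t_j\in K_j$. Every cube of the path is within distance $2|K_j|-2$ of some $t_j$. Assign such an index $j$ to each cube, and erase loops from the resulting sequence of indices.

This leaves distinct indices $j_1,\dots,j_m$. Join $t,t_{j_1},\dots,t_{j_m},t'$ in order by shortest paths. These add at most $4\sum_a|K_{j_a}|$ cubes to the disjoint sets $K_{j_1},\dots,K_{j_m}$. The union is connected and $5\ell$-heavy. ∎

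A cube is *bad* if it lies in a 20-heavy set, and *good* otherwise. Defects are bad. By Lemma 3.1 and (3), for every stationary Gibbs measure and every $r\ge0$,
$$\nu(\text{a path of bad cubes starts at }t\text{ and reaches distance }r)\le\eta^{r+1}.\tag{8}$$
The same bound holds for two independent samples, with heaviness defined by the union of their defect sets.

**Lemma 3.2.** Under a faultless stationary Gibbs measure, there is almost surely a unique crystal $g(\sigma)$ that agrees with $\sigma$ on every good cube.

*Proof.* The *pattern* of a cube is the $2\mathbb Z^3$-periodic extension of its four spins. Call a cube *regular* if $D_1,D_2,D_3$ vanish at all its odd vertices. Two regular cubes sharing a face have the same pattern. Since there are no faults, (5) shows that every irregular cube lies in a 2-heavy set.

Let $t$ be good, and hence regular. Consider one of the three planar layers of cubes through $t$. Suppose that a circuit of irregular cubes surrounds $t$ in this layer. Choose two cubes of the circuit on opposite sides of $t$ along a coordinate line. By Lemma 3.1, they lie in a common 10-heavy set. Adding the segment between them at most doubles the size of this set. Then $t$ lies in a 20-heavy set, a contradiction.

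By planar duality, $t$ thus belongs to an infinite face-connected cluster of regular cubes in the layer. There is only one such cluster, because (8) excludes infinite paths of irregular cubes. Consequently, all good cubes of a layer have the same pattern.

Given any two good cubes, take the horizontal layer through the first and a vertical layer through the second. They meet in a line, which contains a good cube by (8). So all good cubes have the same pattern. This pattern is a crystal, since good cubes are not defects. ∎

**Proposition 3.3.** For each crystal $g$, there is at most one faultless stationary Gibbs measure with $g(\sigma)=g$ almost surely. Denote it by $\mu_g$ when it exists. It is extremal and satisfies parts (a) and (b) of Theorem 1.2. Every faultless stationary Gibbs measure is a convex combination of these measures.

*Proof.* We use van den Berg's disagreement argument [1]. Let $\mu,\mu'$ be two such measures for the same $g$, and sample $\sigma,\sigma'$ from them independently. If $\sigma_x\ne\sigma'_x$, then the cube $x+\{0,1\}^3$ is bad for one of the samples. By (8), a path of disagreeing sites from $x$ reaches distance $r$ with probability at most $\eta^{r+1}$.

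For a finite set $A$, let $\mathcal C$ be the union of the disagreement clusters meeting $A$. It is almost surely finite, and the samples agree on its outer boundary. By the Gibbs property, applied to each possible value of $\mathcal C$, exchanging the samples on $\mathcal C$ preserves $\mu\otimes\mu'$. The exchange swaps their restrictions to $A$. Hence $\mu=\mu'$.

Next, write
$$\operatorname{Cov}_\mu(\varphi,\varphi')=\tfrac12\,\mathbb E\big[(\varphi(\sigma)-\varphi(\sigma'))(\varphi'(\sigma)-\varphi'(\sigma'))\big].$$
On the event $\mathcal C\cap A'=\emptyset$, the exchange reverses the sign of the integrand. The covariance is therefore at most $2|A|\eta^{\operatorname{dist}(A,A')+1}$ in absolute value. This gives (b). Since $A'$ may be the complement of a large box, it also gives tail triviality, and thus extremality. Part (a) is (8) with $r=0$.

Finally, the event $\{g(\sigma)=g\}$ is $2\mathbb Z^3$-invariant. Since $f$ is affine, conditioning a stationary Gibbs measure on this event gives a stationary Gibbs measure. This proves the last assertion. ∎

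### 3.2. One plane distinguishes the phases

Let $g,g'$ be crystals that agree on the even horizontal planes and are opposite on the odd ones. Let $o:=(1,0,1)$, and name the crystals so that $g_o=-1$. Let $\Lambda$ be the set of sites within distance $5000$ of the point $(1,0,0)$.

For a finite set $Z$ of sites, let $\mathcal E_g(Z)$ be the total cost of the cubes above plane $0$ after the spins of $g$ in $Z$ are reversed. Given a set $Y$ of neighbours of $o$ in plane $0$, define
$$W_g:=\sum_{Z\subset\Lambda\cap\{x_3\ge1\}}e^{-\beta\mathcal E_g(Y\cup Z)}.$$
Define $W_{g'}$ in the same way. The following estimate is proved in Appendix B.

**Lemma 3.4.** The set $Y$ can be chosen so that
$$W_g\ge\varepsilon^{24}\qquad\text{and}\qquad W_{g'}\le\big(\tfrac12+O(\varepsilon)\big)W_g.$$

**Proposition 3.5.** If $\mu_g$ and $\mu_{g'}$ exist, then $X_0$ has different laws under them.

*Proof.* Let $E$ be the event that, among the sites of $\Lambda$ in plane $0$, the configuration differs from $g$ exactly on $Y$. Replacing $g$ by $g'$ defines the same event.

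Under $\mu_g$, the configuration equals $g$ on $\Lambda$ and on its outer boundary with probability $1-O(\eta)$. Reversing a subset of $\Lambda$ multiplies this probability by the Boltzmann weight of the reversal. Sum over the subsets that meet plane $0$ in $Y$. The sum factors over the two half-spaces, and $g$ is symmetric under reflection in plane $0$. Therefore
$$\mu_g(E)\ge(1-O(\eta))\,W_g^2.$$

Under $\mu_{g'}$, let $\mathcal C$ be the union of the components of $\{x:\sigma_x\ne g'_x\}$ that meet $Y$. By (8), the probability that $\mathcal C\not\subset\Lambda$ is at most $4\eta^{5000}=O(\varepsilon^{50})$.

On the event $\{\mathcal C=Z\}$, all neighbours of $Z$ outside $Z$ agree with $g'$. Restoring the spins in $Z$ thus shows that the probability of this event is at most the Boltzmann weight of reversing $Z$ in $g'$. On $E$, if $\mathcal C\subset\Lambda$, then $\mathcal C$ meets plane $0$ exactly in $Y$. Summing over $Z$ and using Lemma 3.4,
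$$\mu_{g'}(E)\le W_{g'}^2+O(\varepsilon^{50})\le\big(\tfrac14+O(\varepsilon)\big)W_g^2.$$
For small $\varepsilon$, this is less than $\mu_g(E)$. ∎

### 3.3. Proof of Theorem 1.2

Suppose that some stationary Gibbs measure is not faultless, and take $\nu^\pm$ and $g^\pm$ from the main lemma. By Proposition 3.3, each of $\nu^\pm$ is a mixture of measures $\mu_g$.

Under $\mu_g$, tail triviality gives $m_\Gamma(x)=\mu_g(\sigma_x)$, so $\gamma=g$ almost surely. It follows that $g^+$ and $g^-$ are crystals and that $\nu^\pm=\mu_{g^\pm}$. Parts (a) and (c) of the main lemma now contradict Proposition 3.5.

Hence every stationary Gibbs measure is faultless, and is a mixture of the measures $\mu_g$. A stationary Gibbs measure exists, as a subsequential limit of torus measures, so at least one $\mu_g$ exists. Translations of $\mathbb F$ and permutations of the coordinates act transitively on the crystals. So all the $\mu_g$ exist, and Proposition 3.3 gives their extremality and parts (a) and (b).

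Let $\nu$ be a periodic Gibbs measure. The average $\bar\nu$ of its finitely many translates by $2\mathbb Z^3$ is stationary, and hence is a mixture of the $\mu_g$. Moreover, $\nu$ is absolutely continuous with respect to $\bar\nu$. The density of one Gibbs measure with respect to another is tail measurable [10, Theorem 7.7], so this density is constant under each $\mu_g$. This proves (c). ∎

### 3.4. Proof of Theorem 1.3

Take $s=2$ and $\varepsilon=\lambda^{-1/8}$. In a hard-core configuration, each cube contains at most one particle and each particle lies in eight cubes. The model is therefore obtained by giving a cube weight $\varepsilon$ if it is empty, $1$ if it contains one particle, and $0$ otherwise. These are the limits of the weights $e^{-\beta\kappa(q)}$ as $\theta\uparrow1$ with $e^{-\beta\delta}=\varepsilon$ fixed.

The set $Y$ of Lemma 3.4 is the same for all $\theta\ge0$, and the bounds of that lemma are uniform. They therefore pass to the limit.

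Strict positivity of the weights is used in only two places.

- *The variational principle.* It remains valid, among measures supported on admissible configurations, when any admissible configurations inside and outside a box can be joined across a layer of bounded width [17, Theorem 4.2]. Here an empty layer does this. We restrict to slab laws supported on admissible pairs, and their repairs are then supported on admissible configurations.
- *The comparison with the torus in Appendix A.* On the torus, the outer boundary of a box of side $L$ is empty with probability at least $(1+\lambda)^{-O(L^2)}$. Any boundary condition gives a configuration in the box at most $(1+\lambda)^{O(L^2)}$ times its probability under the empty boundary condition. Together these give the required comparison.

The exchange in Proposition 3.3 and the restoration in Proposition 3.5 preserve admissibility. The rest of the proof is unchanged. ∎

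## 4. Discussion and open questions

**The critical fields.** Our results leave out windows of width $O(1/\beta)$ around $h=4$ and $h=12$. At these two fields the ground states have positive entropy per site, and we have no small parameter. Do the CuAu and Cu₃Au phases meet directly near $h=4$ at low temperature, or does another phase lie between them?

**Non-periodic measures.** The variational principle detects only faults of positive density. It says nothing about a single fault forced by boundary conditions. Which finite collections of parallel faults occur in extremal Gibbs measures?

**The transition.** The Gibbs measure is unique at high temperature, so Theorem 1.2 establishes a phase transition for every $h\in[0,12)\setminus\{4\}$. Simulations at $h=0$ indicate that it is of first order [20]. Our argument does not address its order.

**Vector spins.** The XY and Heisenberg antiferromagnets on $\mathbb F$ have continuous families of layered ground states. The repair map can be defined for them, but the discrete notion of a fault has no direct analogue. It would be interesting to prove selection in these models by a similar argument.

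## Appendix A. Defects are rare

*Proof of Lemma 2.1.* We use the chessboard argument of [9]. We transfer it to infinite volume as Biskup and Kotecký do in [3]; see also [12]. We may assume that $A$ is non-empty.

**Step 1: the torus.** Consider the torus of side $N\ge4$, a power of two. Let $z(A)$ be the probability that all cubes of $A$ are defects. A pair of planes $\{x_i=k\}$ and $\{x_i=k+N/2\}$ divides the cubes into two halves. Given the spins on these planes, the halves are independent and their laws are mirror images. By the Cauchy–Schwarz inequality,
$$z(A)^2\le z(A')z(A''),$$
where $A'$ and $A''$ are the symmetric extensions of the two halves of $A$. Note that $|A'|+|A''|=2|A|$.

If $A$ maximizes $z(A)^{1/|A|}$ among non-empty sets, then so does each of $A',A''$ that is non-empty. Starting from one cube of a maximizer and doubling repeatedly, we find that the whole torus is a maximizer. The partition function with weights $e^{-\beta\kappa}$ is at least $1$, and there are $2^{N^3/2}$ configurations. By (2), the maximum is at most $\sqrt2\,\varepsilon$. Thus $z(A)\le(2\varepsilon)^{|A|}$ for every $A$.

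**Step 2: stationary measures.** Let $p$ be the $\nu$-probability that all cubes of $A$ are defects, and suppose that $p>0$. Place $n^3$ disjoint translates of $A$, by vectors of $2\mathbb Z^3$, in a box of side proportional to $n$. With $\nu$-probability at least $p/2$, at least $k:=\lceil pn^3/2\rceil$ of them consist of defects.

On this box, the density of $\nu$ with respect to the measure on a larger torus is at most $e^{C'n^2}$, where $C'$ does not depend on $n$. Indeed, both are mixtures of Gibbs distributions in the box, and boundary conditions affect only order $n^2$ terms of the energy. Therefore
$$\frac p2\le e^{C'n^2}\binom{n^3}{k}(2\varepsilon)^{k|A|}\le e^{C'n^2}\left(\frac{2e(2\varepsilon)^{|A|}}p\right)^k.$$
Letting $n\to\infty$ gives $p\le2e(2\varepsilon)^{|A|}\le(12\varepsilon)^{|A|}$.

**Step 3: conditioning.** Let $B$ be invariant under $v\in2\mathbb Z^3\setminus\{0\}$. Replacing $v$ by a multiple, we may assume that the sets $A+jv$ are disjoint. Let $T_n$ be the fraction of $j\in\{1,\dots,n\}$ for which $A+jv$ consists of defects. The probability to be bounded equals $\nu(T_n\mid B)$.

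Expand $T_n^m$ and apply Step 2 to the terms with distinct indices. By Jensen's inequality,
$$\nu(T_n\mid B)^m\le\frac{\nu(T_n^m)}{\nu(B)}\le\frac{(12\varepsilon)^{m|A|}+m^2/n}{\nu(B)}.$$
Let $n\to\infty$, take $m$-th roots, and let $m\to\infty$. ∎

## Appendix B. Half-space energies

*Proof of Lemma 3.4.* Both $g$ and $g'$ have spin sum $s$ in every cube. Hence their odd planes are checkerboards. Their even planes are checkerboards if $s=0$, and consist of plus spins if $s=2$.

Identify the sites of plane $1$ with the standard square lattice $\mathbb Z^2$, with $o$ at the origin. Sites of even planes then correspond to unit squares of this lattice, and vertical columns of cubes correspond to its edges.

Reverse a finite set of spins in one of the two crystals. For an edge $a$, let $\xi_k(a)$ be half the change in the sum of the two spins of plane $k$ that belong to the column $a$. The cube of this column between planes $k$ and $k+1$ has $q=\xi_k(a)+\xi_{k+1}(a)$. In plane $1$, we have $\xi_1(a)=1$ if only the minus endpoint of $a$ is reversed, $\xi_1(a)=-1$ if only the plus endpoint is reversed, and $\xi_1(a)=0$ otherwise.

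The alternating sum of $q$ over the cubes of the column above plane $1$ equals $\xi_1(a)$. By (2), the cost $\mathcal E$ above plane $0$ therefore satisfies
$$\mathcal E\ge\sum_a\Big[\kappa\big(\xi_0(a)+\xi_1(a)\big)+\delta|\xi_1(a)|\Big].\tag{9}$$

Call an edge *ordinary* if $\xi_0(a)=0$. An ordinary edge with $\xi_1(a)\ne0$ contributes at least $2\delta$ to (9). Every infinite path of ordinary edges starting at a reversed vertex contains such an edge.

The number of terms in $W_{g'}$ is an absolute constant. So if every term of $W_{g'}$ costs at least $\delta$ more than some term of $W_g$, then $W_{g'}=O(\varepsilon)W_g$.

**Case 1: $\theta\ge0$.** Here $\delta=1-\theta$. Two diagonally opposite squares at $o$ carry plus spins in plane $0$. Choose coordinates so that they are $[0,1]^2$ and $[-1,0]^2$, and let $Y$ consist of these two sites. Their eight edges, which we call *special*, have $\xi_0=-1$. Reversing $Y$ alone costs $E_0:=8(1+\theta)$.

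In $g$, the vertices $o$ and $\pm(1,1)$ carry minus spins. Reversing $o$ changes the cost by
$$-4(1+\theta)+4(1-\theta)=-8\theta.$$
Reversing either of $\pm(1,1)$ changes it by
$$-2(1+\theta)+6(1-\theta)=4-8\theta.$$
No two of these vertices are neighbours, so the changes add. Thus $W_g$ has a term of cost
$$E_0-8\theta+2\min\{0,4-8\theta\}=\min\{8,16\delta\}.\tag{10}$$
In particular, $W_g\ge\varepsilon^{16}\ge\varepsilon^{24}$.

In $g'$, the minus endpoints of the special edges are the four neighbours of $o$. A special edge contributes $1+\theta$, $1-\theta$ or $5+\theta$ to (9), according as $\xi_1=0$, $1$ or $-1$.

Each neighbour of $o$ has two special edges and two ordinary edges. Extend its ordinary edges to straight half-lines. The resulting eight half-lines are edge-disjoint and consist of ordinary edges. Hence, if $j$ neighbours of $o$ are reversed,
$$\mathcal E\ge E_0-4\theta j+4\delta j=E_0+j(4-8\theta).\tag{11}$$

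Suppose that $\theta\ge1/4$. Since $0\le j\le4$, the bound (11) exceeds (10) by at least $\min\{8\theta,8-8\theta\}\ge2\delta$. So $W_{g'}=O(\varepsilon)W_g$.

Suppose that $\theta<1/4$. We claim that every term of $W_{g'}$ with $Z\ne\emptyset$ costs at least $E_0+\delta$.

- If $j\ge1$, this follows from (11).
- If $j=0$ and $Z$ meets plane $1$, then no edge contributes less to (9) than it does for $Z=\emptyset$. Some edge has $\xi_1\ne0$, and it contributes at least $2\delta$ more.
- If $Z$ avoids plane $1$, the first slab costs exactly $E_0$. For the lexicographically largest $x\in Z$, the cube $x+\{0,1\}^3$ is an additional defect.

Thus $W_{g'}\le(1+O(\varepsilon))e^{-\beta E_0}$. On the other hand, the terms $Z=\emptyset$ and $Z=\{o\}$ give $W_g\ge2e^{-\beta E_0}$. This completes Case 1.

**Case 2: $\theta<0$.** Here $s=2$, $\delta=1+\theta$, and
$$\kappa(-1)=\delta,\qquad\kappa(-2)=2+2\delta,\qquad\kappa(1)=2-\delta.$$
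Let $Y$ consist of all four squares at $o$. The four edges at $o$ have $\xi_0=-2$, and the eight boundary edges of $[-1,1]^2$ have $\xi_0=-1$. Reversing $Y$ alone costs $8+16\delta$.

In $g$, reverse $o$ as well. The first slab now costs $12\delta$, and the four cubes above $o$ cost $8-4\delta$. If we also reverse the two sites of plane $2$ above $[0,1]^2$ and $[-1,0]^2$, these four defects are replaced by twelve defects with $q=-1$. Thus $W_g$ has a term of cost
$$\min\{8+8\delta,\,24\delta\}.\tag{12}$$
In particular, $W_g\ge\varepsilon^{24}$.

In $g'$, each boundary edge of $[-1,1]^2$ contributes at least $\delta$ to (9). An edge at $o$ contributes at least $2+2\delta$ if its other endpoint is not reversed, and at least $2\delta$ in any case.

Suppose that $(1,0)$ is reversed. If $(2,0)$ is not, the ordinary edge between them contributes $\kappa(1)+\delta=2$. If $(2,0)$ is reversed, consider three paths from it: one going right, one taking a step up and then going right, and one taking a step down and then going right. They consist of ordinary edges and are edge-disjoint, so they contribute at least $6\delta$.

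The same argument applies to the other three neighbours of $o$, using disjoint sets of edges. Every term of $W_{g'}$ therefore costs at least
$$8+16\delta+4\min\{0,\,6\delta-2\}=\min\{8+16\delta,\,40\delta\}.$$
This exceeds (12) by at least $8\delta$, so $W_{g'}=O(\varepsilon)W_g$. ∎
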